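\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\,\mathrm{d}}
\DeclareMathOperator{\lgs}{long}

\title{A short proof of the second term for two-neighbour bootstrap percolation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two-neighbour bootstrap percolation starts from a random set of infected sites of the grid $[n]^2$, and repeatedly infects every site with two infected neighbours. Completing work of Holroyd, of Gravner and Holroyd, and of Gravner, Holroyd and Morris, Hartarsky and Morris showed that its critical probability is
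\[p_c\big([n]^2,2\big)=\frac{\pi^2}{18\log n}-\frac{\Theta(1)}{(\log n)^{3/2}}\,.\]

We give a short, self-contained proof of both bounds. For the lower bound we follow a single growing rectangle, and check that an explicit weight does not increase on average when it takes one step. The argument needs no hierarchies, correlation inequalities, variational principles or eigenvalue estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the second term in the critical probability of two-neighbour bootstrap percolation on $[n]^2=\{1,\dots,n\}^2$. Its order of magnitude was found by Hartarsky and Morris~\cite{HM}, by a long and intricate argument. Our aim is to prove their theorem in a few pages.

Bootstrap percolation goes back to Chalupa, Leath and Reich~\cite{CLR}. Starting from a set $A_0=A\subset\Z^2$ of \emph{infected} sites, we let $A_{t+1}$ consist of $A_t$ and all sites with at least two neighbours in $A_t$. The set $[A]:=\bigcup_t A_t$ is the \emph{closure} of $A$. Under the measure $\Pr$, each site belongs to $A$ with probability $p$, independently of the others. The \emph{critical probability} is
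\[p_c\big([n]^2,2\big):=\inf\Big\{p\in(0,1):\Pr\big(\big[A\cap[n]^2\big]=[n]^2\big)\ge 1/2\Big\}.\]

Aizenman and Lebowitz~\cite{AL} showed that $p_c$ has order $1/\log n$, and Holroyd~\cite{Hol} that it is asymptotic to $\pi^2/(18\log n)$. Gravner and Holroyd~\cite{GH08} then found that $p_c$ lies below this value by at least a constant times $(\log n)^{-3/2}$. A bound in the other direction, off by a factor $(\log\log n)^3$, was proved by Gravner, Holroyd and Morris~\cite{GHM}, following work on a local version of the model~\cite{GH09}. Hartarsky and Morris~\cite{HM} removed this factor, and so obtained the following theorem.

\begin{thm}\label{thm:main}
There are constants $C>c>0$ such that, for all sufficiently large $n$,
\[\frac{\pi^2}{18\log n}-\frac{C}{(\log n)^{3/2}}\,\le\, p_c\big([n]^2,2\big)\,\le\,\frac{\pi^2}{18\log n}-\frac{c}{(\log n)^{3/2}}\,.\]
\end{thm}

The difficulty lies in the lower bound, and we know of two earlier routes to it. The proof in~\cite{HM} refines Holroyd's method of hierarchies. It uses disjoint occurrence of non-monotone events, a weighted count of five classes of hierarchies, and two crossing estimates with a long case analysis. More recently, Hartarsky and Teixeira~\cite{HT} dispensed with hierarchies. They prove an a priori first-order bound, use it to reduce the problem to the local model, and study that model through a Markov chain on framed rectangles and its Perron--Frobenius eigenvalue. Their method goes further than Theorem~\ref{thm:main}, since it identifies the constant in the second term. They carry it out in full for the Frob\"ose model. For the two-neighbour model it involves a table of 221 transitions, and only the upper bound is proved in detail (see the discussion of their Theorem~1.3).

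The proof given here is a direct induction, with one lemma for growth along a side and one for merging with another rectangle. It needs neither an a priori bound nor a reduction to the local model. We also include a one-page proof of the upper bound, based on the growth mechanism of~\cite{GH08}. The only result we quote is the value of the integral~\eqref{eq:lambda}.

Section~\ref{sec:outline} outlines the argument and says which ideas come from earlier work. Section~\ref{sec:basic} collects some elementary facts and introduces our potential function. The two key lemmas are proved in Section~\ref{sec:key}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:open} contains two questions.

\section{An outline of the proof}\label{sec:outline}

If $R\subset\Z^2$ is a rectangle with $a$ columns and $b$ rows, we write $\dim(R)=(a,b)$, $\phi(R)=a+b$ and $\lgs(R)=\max\{a,b\}$. A set $X$ \emph{internally fills} $R$ if $[X\cap R]=R$, and $I(R)$ is the event that $A$ does so. Following Holroyd, put $q:=-\log(1-p)$,
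\[\beta(u):=\frac{u+\sqrt{u(4-3u)}}{2}\qquad\text{and}\qquad g(z):=-\log\beta\big(1-e^{-z}\big).\]
He proved~\cite[Proposition~5]{Hol} that
\begin{equation}\label{eq:lambda}
\int_0^\infty g(z)\md z=\lambda:=\frac{\pi^2}{18}\,.
\end{equation}
The lower bound in Theorem~\ref{thm:main} follows by a union bound from the next estimate.

\begin{thm}\label{thm:droplet}
There is a constant $C_1>0$ such that, if $p$ is sufficiently small and $R$ is a rectangle with $\frac1q\log\frac1q<\phi(R)\le\frac2q\log\frac1q$, then
\[\Pr\big(I(R)\big)\le\exp\bigg(-\frac{2\lambda}{q}+\frac{C_1}{\sqrt q}\bigg).\]
\end{thm}

We will construct a potential $\Psi$, and prove by induction on $R$ that $\Pr(I(R))\le e^{-\Psi(R)}$. Its main part $\Phi$ is given by a single integral, from which two properties can be read off. First, adding a column of height $b$ raises $\Phi$ by at most $g(bq)$, which is the cost per column of crossing a strip of that height. Second, $\Phi$ is subadditive, with a large margin when both rectangles are large. Because of this margin, the induction hypothesis itself shows that mergers of two large rectangles are negligible.

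For the induction step we start from a small internally filled rectangle $S\subset R$, and let it grow while we reveal $A$. We look at the two lines of sites next to one side of $S$, which form a \emph{buffer}. If we find an infected site there, then $S$ advances. If all four buffers are known to be empty, then $S$ merges with another internally filled rectangle. Each step is decided by sites that are never used again, so independence is all that we need.

A union bound over the possible histories would be too wasteful. Instead we give the current state the weight
\[e^{\Psi(S)}\prod_{\text{four sides}}\Big(\sigma+\min\big\{1,\,w\cdot\#\{\text{unrevealed sites in the buffer}\}\big\}\Big).\]
Here $w$ bounds the contribution of one infected site, and $\sigma$ is the value of a blocked side. The weight does not increase on average, provided that $\sigma^2$ is a large multiple of $w$, and that $\Psi$ grows more slowly than $\Phi$ by about $\sigma+w/\sigma$ per step. When $x=\phi(S)\le1/q$ we have $w=O(1/x)$, so we take $\sigma$ of order $x^{-1/2}$, and the total loss is $O(q^{-1/2})$. At larger scales a side is rarely blocked, and this makes the remaining losses summable.

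Several ingredients are borrowed. The rectangles process is from~\cite{AL}, and the function $g$ and the use of its convexity are from~\cite{Hol}. Keeping track of empty buffers, and splitting an induction into growth along a side and merging at a corner, are ideas from~\cite[Section~4]{HM}. The view that one should follow a single rectangle from a seed, and treat all others as perturbations, is that of~\cite{HT}; our weight takes the place of their eigenvalue computation. To our knowledge, the product weight, the integral formula for $\Phi$, and the way they close the induction are new.

\section{Basic facts and definitions}\label{sec:basic}

We fix a sufficiently large constant $K$, and assume that $p$ is sufficiently small in terms of $K$. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute; in particular they do not depend on $K$. We use three scales,
\[L:=q^{-1/3},\qquad M:=L\log\frac1q\qquad\text{and}\qquad N:=\frac1q\log\frac1q\,.\]

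\subsection{Preliminaries}

Distances are taken in the $\ell^1$ norm. A union of rectangles at pairwise distance at least $3$ is equal to its closure. If two rectangles $S$ and $T$ are within distance $2$, then $[S\cup T]$ is the smallest rectangle containing both, and
\begin{equation}\label{eq:hull}
\phi\big([S\cup T]\big)\le\phi(S)+\phi(T),\qquad\dim\big([S\cup T]\big)\le\dim(S)+\dim(T)+(1,1).
\end{equation}
The following lemma is standard (see~\cite{AL,Hol}).

\begin{lem}\label{lem:process}
Let $X\subset\Z^2$ be finite, and let $R$ be a rectangle.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[X]$ is a union of rectangles at pairwise distance at least $3$, each of which is internally filled by $X$.
\item If $X$ internally fills $R$, then $|X\cap R|\ge\phi(R)/2$.
\item If $X$ internally fills $R$ and $2\le k<\phi(R)$, then $X$ internally fills a rectangle $S\subset R$ with $k<\phi(S)\le2k$.
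\end{enumerate}
\end{lem}

\begin{proof}
Regard the sites of $X$ as $1\times1$ rectangles. As long as two rectangles are within distance $2$, replace them by the closure of their union. Every rectangle formed is internally filled, and the final collection is as in (a). For (b) and (c), run this process on $X\cap R$, so that it ends with $R$ alone. By~\eqref{eq:hull}, the sum of the semi-perimeters never increases, which gives (b), and the first rectangle with semi-perimeter above $k$ satisfies (c).
\end{proof}

If $k=\lceil\phi(T)/2\rceil$ then $|T|\le k^2$, so part (b) gives
\begin{equation}\label{eq:crude}
\Pr\big(I(T)\big)\le\binom{k^2}{k}p^k\le(ekp)^k.
\end{equation}

Next, for $u\in(0,1)$, the number $\beta=\beta(u)$ satisfies $u\le\beta\le1$ and
\begin{equation}\label{eq:beta}
\frac{u}{\beta}+\frac{(1-u)u}{\beta^2}=1.
\end{equation}
Hence $\beta^2=u\beta+(1-u)u\ge u$, and so
\begin{equation}\label{eq:g}
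e^{2g(z)}\le\frac{1}{1-e^{-z}}\le1+\frac1z\,.
\end{equation}
Writing $s=\sqrt{(e^z+3)/(e^z-1)}$, we have $g=\log\frac{s^2+3}{2(s+1)}$ and $s'=-\frac{(s^2-1)(s^2+3)}{8s}$. Therefore
\[g'=-\frac{(s-1)^2(s+3)}{8s}\qquad\text{and}\qquad g''=\frac{(s-1)^2(s+1)(s^2+3)(2s^2+3s+3)}{64s^3}\,.\]
Thus $g'<0<g''$, and both $g$ and $g'$ vanish at infinity. Moreover $g''(z)\sim1/(2z^2)$ as $z\to0$, and $g''(z)\sim4e^{-2z}$ as $z\to\infty$. In particular,
\begin{equation}\label{eq:gpp}
g''(z)=O\big(z^{-2}e^{-z}\big)\ \text{ for all }z>0,\qquad g''(z)=\Omega\big(z^{-2}\big)\ \text{ for }0<z\le2.
\end{equation}

\subsection{Analytic estimates}

Set $f(x):=g\big(q(x+M)\big)$, and note that $f(x)=\int_0^\infty(t-x)_+f''(t)\md t$ for $x\ge0$. The shift by $M$ lowers the potential of small rectangles, so that the crude bound~\eqref{eq:crude} will be enough to start the induction.

\begin{defn}
For $a,b\ge0$, let
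\[\Phi(a,b):=\int_0^\infty\Big(t^2-(t-a)_+(t-b)_+\Big)f''(t)\md t,\qquad\gamma(a,b):=\int_a^\infty(t-b)_+f''(t)\md t.\]
For a rectangle $S$, write $\Phi(S):=\Phi(\dim(S))$.
\end{defn}

The function $\Phi$ is symmetric and non-negative, and $\Phi(0,0)=0$. Its derivative in the first variable is $\gamma$, which is non-negative and non-increasing in both variables. So for $i,j\ge0$,
\begin{equation}\label{eq:increment}
0\le\Phi(a+i,b+j)-\Phi(a,b)\le i\gamma(a,b)+j\gamma(b,a).
\end{equation}

\begin{lem}\label{lem:gamma}
There is an absolute constant $C_0$ such that, with $w(x):=C_0\big(q+\frac1{x+M}\big)$, we have
\[\gamma(a,b)\le f(b),\qquad pe^{2\gamma(a,b)}\le w(a+b)\qquad\text{and}\qquad1-e^{-2\gamma(a,b)}=O\big(e^{-q(a+b)/2}\big)\]
for all $a,b\ge0$.
\end{lem}

\begin{proof}
The first bound is clear from the integral formula for $f$. Let $m=\max\{a,b\}$ and $z=q(m+M)$, so that $z\ge q(a+b+M)/2$. Then
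\[\gamma(a,b)\le\int_m^\infty(t+M)f''(t)\md t=\int_z^\infty tg''(t)\md t=g(z)+z\int_z^\infty g''(t)\md t.\]
By~\eqref{eq:gpp} the last term is $O(1)$, so the second bound follows from~\eqref{eq:g} and $p\le q$. The third is trivial if $z\le1$. If $z\ge1$, then $\int_z^\infty tg''(t)\md t=O(e^{-z})$, again by~\eqref{eq:gpp}.
\end{proof}

Combining the second bound with~\eqref{eq:increment}, we obtain
\begin{equation}\label{eq:persite}
p^k\exp\big(\Phi(a+i,b+j)-\Phi(a,b)\big)\le w(a+b)^k\qquad\text{whenever }i+j\le2k.
\end{equation}

\begin{defn}
Let
\[\sigma(x):=\frac{K(1+qx)^2}{\sqrt x},\qquad\eps(x):=\frac{1}{\sqrt x\,(1+qx)},\qquad E(x):=K^2\sum_{1\le k<x}\eps(k).\]
The \emph{potential} of a rectangle $S$ is $\Psi(S):=\Phi(S)-E(\phi(S))$.
\end{defn}

Comparing the sum with an integral, we have
\begin{equation}\label{eq:E}
E(x)\le K^2\min\big\{2\sqrt x,\ \pi/\sqrt q\,\big\}.
\end{equation}
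Note that $w$ is decreasing, that $w(x)\le C_0(1+qx)/x$, and that $\sigma(x+2),\sigma(x+1)\le e^{4q}\sigma(x)$. For $L\le x\le2N$, and with all functions evaluated at $x$, the definitions give
\begin{equation}\label{eq:params}
\sqrt q\le\sigma\le1,\qquad q\le\eps,\qquad\frac w\sigma=O(\eps),\qquad\sigma e^{-qx/2}=O(K\eps),\qquad\frac{w}{\sigma^2}=O\big(K^{-2}\big).
\end{equation}

The remaining lemmas of this section deal with small rectangles, large rectangles and mergers.

\begin{lem}\label{lem:small}
If $\phi(S)\le2L$, then $\Pr(I(S))\le e^{-\Phi(S)-\phi(S)}$.
\end{lem}

\begin{proof}
Let $k=\lceil\phi(S)/2\rceil$. By~\eqref{eq:crude}, and~\eqref{eq:persite} with $a=b=0$, we have $\Pr(I(S))e^{\Phi(S)}\le(ekw(0))^k$. This is at most $e^{-2k}$, since $Lw(0)\to0$ as $p\to0$.
\end{proof}

\begin{lem}\label{lem:large}
If $\phi(R)\ge N$, then $\Psi(R)\ge2\lambda/q-O(K^2/\sqrt q)$.
\end{lem}

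\begin{proof}
Since $\lgs(R)\ge N/2$, we have $\Phi(R)\ge\int_0^{N/2}t^2f''(t)\md t$. By~\eqref{eq:lambda} and~\eqref{eq:g},
\[\int_0^\infty t^2f''(t)\md t=2\int_0^\infty f(x)\md x=\frac2q\int_{qM}^\infty g(z)\md z=\frac{2\lambda}q-O\Big(M\log\frac1q\Big).\]
By~\eqref{eq:gpp} we have $t^2f''(t)=O(e^{-qt})$, so the range $t\ge N/2$ contributes $O(q^{-1/2})$ to the left-hand side. The lemma now follows from~\eqref{eq:E}.
\end{proof}

\begin{lem}\label{lem:subadd}
If $S$ and $T$ are rectangles within distance $2$, and $\phi(S),\phi(T)\ge L$, then
\[\Psi\big([S\cup T]\big)\le\Psi(S)+\Psi(T)-q^{-1/4}.\]
\end{lem}

\begin{proof}
The quantity $t^2-(t-a)_+(t-b)_+$ is the largest area of a $t\times t$ square that can be covered by a vertical strip of width $a$ and a horizontal strip of width $b$. Splitting each strip in two, we see that it is subadditive in $(a,b)$. It equals $t^2$ when $t\le\max\{a,b\}$. So, setting $m:=\min\{\lgs(S),\lgs(T),1/q\}\ge L/2$ and using~\eqref{eq:gpp},
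\[\Phi(S)+\Phi(T)-\Phi\big(\dim(S)+\dim(T)\big)\ge\int_0^mt^2f''(t)\md t=\Omega\bigg(\frac{m^3}{(m+M)^2}\bigg)=\Omega\bigg(\frac{m}{\log^2(1/q)}\bigg).\]
By~\eqref{eq:increment}, the extra $(1,1)$ in~\eqref{eq:hull} raises $\Phi$ by at most $2f(0)=O(\log(1/q))$. Finally, $E$ is increasing, so by~\eqref{eq:E},
\[E(\phi(S))+E(\phi(T))-E\big(\phi([S\cup T])\big)\le\min\big\{E(\phi(S)),E(\phi(T))\big\}\le4K^2\sqrt m.\]
As $m\ge q^{-1/3}/2$, the gain exceeds the two losses by at least $q^{-1/4}$.
\end{proof}

\section{The key lemmas}\label{sec:key}

Throughout this section we fix a rectangle $R$ with $2L<\phi(R)\le2N$, and assume that
\begin{equation}\label{eq:IH}
\Pr\big(I(T)\big)\le e^{-\Psi(T)}\qquad\text{for every rectangle }T\subsetneq R.
\end{equation}

\begin{defn}
A \emph{state} is a pair $(S,U)$, where $S\subset R$ is a rectangle with $\phi(S)\ge L$, and $U\subset R\setminus S$. Let $\cD(S,U)$ be the event that
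\[\big[S\cup(A\cap U)\big]=R\qquad\text{and}\qquad[A\cap U]\ne R,\]
and let $F(S,U)$ be its probability.
\end{defn}

We think of $U$ as the set of unrevealed sites. The second condition ensures that $S$ only ever merges with rectangles to which~\eqref{eq:IH} applies. The event $\cD(S,U)$ depends only on $A\cap U$. If $(S',U')$ is another state, with $S\subset S'$ and $U'\subset U$, then by monotonicity of the closure,
\begin{equation}\label{eq:pass}
\cD(S,U)\cap\big\{A\cap U\subset S'\cup U'\big\}\subset\cD(S',U').
\end{equation}

\begin{defn}
The \emph{right buffer} of $S=[x,x']\times[y,y']$ is the set $[x'+1,x'+2]\times[y,y']$. The left, top and bottom buffers are defined in the same way. The \emph{weight} of a state is
\[H(S,U):=e^{\Psi(S)}\prod_B\Big(\sigma+\min\big\{1,\,w|U\cap B|\big\}\Big),\]
where the product is over the four buffers $B$ of $S$, and $\sigma$ and $w$ are evaluated at $\phi(S)$.
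\end{defn}

By~\eqref{eq:params}, the product always lies between $q^2$ and $16$. Call $(S,U)$ \emph{reducible} if there are finitely many states $(S_i,U_i)$ with $|U_i|<|U|$, and numbers $r_i\ge0$, such that
\begin{equation}\label{eq:reducible}
F(S,U)\le\sum_ir_iF(S_i,U_i)\qquad\text{and}\qquad\sum_ir_iH(S_i,U_i)\le H(S,U).
\end{equation}
The two key lemmas show that every state with $S\ne R$ is reducible. In their proofs, $\sigma$, $w$ and $\eps$ are evaluated at $\phi(S)$.

\begin{lem}\label{lem:side}
If $U$ meets a buffer of $S$, then the state $(S,U)$ is reducible.
\end{lem}

\begin{proof}
By symmetry, we may suppose that $U$ meets the right buffer $B$. Let $\ell_1$ and $\ell_2$ be the columns of $B$, with $\ell_1$ next to $S$. Exactly one of the following outcomes occurs.
\begin{enumerate}[label=(\arabic*),start=0]
\item $A\cap U$ misses $B$. Set $S_0:=S$ and $U_0:=U\setminus B$.
\item $A\cap U$ meets $\ell_1$. Set $S_1:=S\cup\ell_1$ and $U_1:=U\setminus S_1$.
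\item $A\cap U$ meets $\ell_2$ but not $\ell_1$. Set $S_2:=S\cup B$ and $U_2:=U\setminus S_2$.
\end{enumerate}
Let $r_i$ be the probability of outcome $i$, and discard any outcome with $r_i=0$. For the others, $(S_i,U_i)$ is a state with $|U_i|<|U|$. Outcome $i$ depends only on sites outside $U_i$, and implies that $A\cap U\subset S_i\cup U_i$. The first inequality in~\eqref{eq:reducible} therefore follows from~\eqref{eq:pass}.

For the second, let $(a,b)=\dim(S)$ and $\gamma=\gamma(a,b)$, and put
\[\mu:=\min\big\{1,w|U\cap B|\big\}\qquad\text{and}\qquad\rho:=r_1e^{\gamma}+r_2e^{2\gamma}.\]
We claim that $\rho\le\mu$. Since $r_1+r_2\le p|U\cap B|$, Lemma~\ref{lem:gamma} gives $\rho\le w|U\cap B|$. Now let $u=1-e^{-bq}$ and $\beta=\beta(u)$. Then $r_1\le u$ and $r_2\le(1-r_1)u$, and $e^\gamma\le e^{g(bq)}=1/\beta$ by Lemma~\ref{lem:gamma}. Using $u\le\beta$ and~\eqref{eq:beta}, we obtain
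\[\rho\le\frac{r_1}\beta+\frac{(1-r_1)u}{\beta^2}\le\frac u\beta+\frac{(1-u)u}{\beta^2}=1,\]
which proves the claim.

In outcome $0$ the factor $\sigma+\mu$ of the weight becomes $\sigma$, and nothing else changes. In outcome $i\in\{1,2\}$, the potential rises by at most $i\gamma-K^2\eps$, by~\eqref{eq:increment}. The left buffer stays the same, and the top and bottom buffers each gain at most four sites. The value of $w$ decreases, and that of $\sigma$ is multiplied by at most $e^{4q}$. Hence
\[\frac{H(S_i,U_i)}{H(S,U)}\le e^{i\gamma}\,\theta\,\frac{\sigma+1}{\sigma+\mu},\qquad\text{where}\qquad\theta:=e^{-K^2\eps+16q}\Big(1+\frac{4w}\sigma\Big)^2.\]
By~\eqref{eq:params} and Lemma~\ref{lem:gamma},
\[\log\theta\le-K^2\eps+O(\eps)\qquad\text{and}\qquad\log\frac{1+\sigma}{1+\sigma e^{-2\gamma}}\le\sigma\big(1-e^{-2\gamma}\big)=O(K\eps).\]
As $K$ is large, it follows that $\theta(1+\sigma)\le1+\sigma e^{-2\gamma}$. Since $r_0=1-r_1-r_2\le1-\rho e^{-2\gamma}$, we conclude that
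\[\sum_ir_i\frac{H(S_i,U_i)}{H(S,U)}\le\frac{\sigma\big(1-\rho e^{-2\gamma}\big)+\rho\big(1+\sigma e^{-2\gamma}\big)}{\sigma+\mu}=\frac{\sigma+\rho}{\sigma+\mu}\le1.\qedhere\]
\end{proof}

\begin{lem}\label{lem:corner}
If $S\ne R$ and $U$ meets no buffer of $S$, then the state $(S,U)$ is reducible.
\end{lem}

\begin{proof}
Let $\cT$ be the family of rectangles $T\subsetneq R$ that are within distance $2$ of $S$ and satisfy $[T\cap U]=T$. For $T\in\cT$, set
\[S_T:=[S\cup T],\qquad U_T:=U\setminus S_T\qquad\text{and}\qquad r_T:=\Pr\big(I(T)\big).\]
Then $(S_T,U_T)$ is a state, and $|U_T|<|U|$ because $T$ meets $U$.

Suppose that $\cD(S,U)$ occurs, and apply Lemma~\ref{lem:process}(a) to $A\cap U$. One of the resulting rectangles $T$ is within distance $2$ of $S$. Otherwise $S\cup[A\cap U]$ would be its own closure, and so equal to $R$, which is impossible since $R$ is connected and $S\ne R$. As $[A\cap U]\ne R$, we have $T\in\cT$. Moreover $I(T)$ occurs, and so does $\cD(S_T,U_T)$, by~\eqref{eq:pass}. These two events are independent, since $T$ is disjoint from $U_T$. This proves the first inequality in~\eqref{eq:reducible}.

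We next observe that every $T\in\cT$ lies at a corner of $S$. Suppose that every row of $T$ is also a row of $S$. Since $U$ misses $S$ and its buffers, $T\cap U$ is then contained in the two half-strips formed by the sites in these rows at distance at least $3$ from $S$. The union of these half-strips is its own closure, so it contains $T$, which is a contradiction. Thus the interval of rows of $T$ is not contained in that of $S$, and so comes within distance $2$ of one of its ends. The same holds for columns. It follows that $\cT$ has $O(k^4)$ members with $\phi(T)\le2k$, and that a single site in $\cT$ is one of the four sites diagonally adjacent to a corner of $S$.

We have $H(S,U)=e^{\Psi(S)}\sigma^4$. It remains to show that the terms $r_TH(S_T,U_T)/H(S,U)$ have sum at most $1$, and we divide them into three groups. For the first two, note that if $\phi(T)\le2k$ then, by~\eqref{eq:hull} and~\eqref{eq:persite},
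\begin{equation}\label{eq:gain}
p^ke^{\Psi(S_T)-\Psi(S)}\le w^k.
\end{equation}

\smallskip\noindent\textbf{Case 1:} $T$ is a single site.
The two buffers of $S_T$ on the sides away from $T$ each contain at most two sites of $U$. Their factors in $H(S_T,U_T)$ are therefore $O(\sigma+w)=O(\sigma)$, and the other two factors are at most $2$. By~\eqref{eq:gain} with $k=1$, and~\eqref{eq:params}, these terms contribute $O(w/\sigma^2)=O(K^{-2})$.

\smallskip\noindent\textbf{Case 2:} $3\le\phi(T)<L$.
Let $k=\lceil\phi(T)/2\rceil\ge2$, and recall that $Lw\le Lw(0)\to0$. By~\eqref{eq:crude},~\eqref{eq:gain} and~\eqref{eq:params}, these terms contribute at most
\[\frac{16}{\sigma^4}\sum_{2\le k\le L}O(k^4)(ekw)^k=O\bigg(\frac{w^2}{\sigma^4}\sum_{k\ge2}k^62^{-k}\bigg)=O\big(K^{-4}\big).\]

\smallskip\noindent\textbf{Case 3:} $\phi(T)\ge L$.
By~\eqref{eq:IH} and Lemma~\ref{lem:subadd}, we have $r_Te^{\Psi(S_T)-\Psi(S)}\le\exp(-q^{-1/4})$. Since $R$ contains at most $(2N)^4$ rectangles, these terms contribute at most $16q^{-2}(2N)^4\exp(-q^{-1/4})$, which tends to $0$.

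\smallskip
As $K$ is large and $p$ is small, the total is at most $1$.
\end{proof}

\begin{cor}\label{cor:key}
Every state satisfies $F(S,U)\le16q^{-2}e^{\Psi(S)-\Psi(R)}$.
\end{cor}

\begin{proof}
It suffices to show that $F(S,U)\le q^{-2}e^{-\Psi(R)}H(S,U)$, and we do so by induction on $|U|$. If $S=R$ then the right-hand side is at least $1$. Otherwise the state is reducible, by Lemmas~\ref{lem:side} and~\ref{lem:corner}, and the bound follows from~\eqref{eq:reducible} and the induction hypothesis. (If $U=\emptyset$, then the sums in~\eqref{eq:reducible} are empty.)
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The lower bound}

Theorem~\ref{thm:droplet} follows at once from Lemma~\ref{lem:large} and the next proposition.

\begin{prop}\label{prop:potential}
If $\phi(R)\le2N$, then $\Pr(I(R))\le e^{-\Psi(R)}$.
\end{prop}

\begin{proof}
We use induction on $\phi(R)$. Lemma~\ref{lem:small} covers the case $\phi(R)\le2L$, since $\Psi\le\Phi$. So let $\phi(R)>2L$. Then~\eqref{eq:IH} holds by the induction hypothesis, and we may use Corollary~\ref{cor:key}.

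If $I(R)$ occurs then, by Lemma~\ref{lem:process}(c), so does $I(S)$ for some $S\subset R$ with $L<\phi(S)\le2L$. Setting $U=R\setminus S$, either $\cD(S,U)$ occurs, or $[A\cap U]=R$. Both of these events are independent of $I(S)$, and the second has probability at most $\Pr(I(R))$. There are at most $(2N)^4$ choices for $S$, so Lemma~\ref{lem:small} and Corollary~\ref{cor:key} give
\begin{align*}
\Pr\big(I(R)\big)&\le\sum_Se^{-\Phi(S)-L}\Big(16q^{-2}e^{\Psi(S)-\Psi(R)}+\Pr\big(I(R)\big)\Big)\\
&\le16q^{-2}(2N)^4e^{-L}\Big(e^{-\Psi(R)}+\Pr\big(I(R)\big)\Big).
\end{align*}
The factor in front is at most $1/2$, and the proposition follows on rearranging.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Choose $p$ so that $q=\lambda/\log n-C_1(\log n)^{-3/2}$. For large $n$ we have
\[\frac{2\lambda}q\ge2\log n+3C_1\sqrt{\log n}\qquad\text{and}\qquad\frac1{\sqrt q}\le2\sqrt{\log n}.\]
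If $[n]^2$ is internally filled then, by Lemma~\ref{lem:process}(c), so is some $R\subset[n]^2$ with $N<\phi(R)\le2N$. There are at most $n^2(2N)^2$ such rectangles. Hence, by Theorem~\ref{thm:droplet},
\[\Pr\big(I([n]^2)\big)\le(2N)^2\exp\big(-C_1\sqrt{\log n}\big)\to0.\]
Thus $p_c([n]^2,2)\ge p\ge q-q^2$, which gives the lower bound with $C=C_1+1$.
\end{proof}

\subsection{The upper bound}

The upper bound is due to Gravner and Holroyd~\cite{GH08}, and we use their idea: a rectangle that is blocked on the right can make a detour of length $q^{-1/2}$ upwards. An induction replaces their count of the possible sequences of detours.

Write $u_b:=1-e^{-bq}$ and $\beta_b:=\beta(u_b)=e^{-g(bq)}$; both increase with $b$. A rectangle is \emph{crossed rightwards} if $A$ meets its last column, and at least one of any two consecutive columns. In this case it becomes infected once the column to its left is infected. Crossing \emph{upwards} is defined in the same way, using rows. Let $x_k$ be the probability that a $k\times b$ rectangle is crossed rightwards. Then $x_0=1$, $x_1=u_b$ and $x_k=u_bx_{k-1}+(1-u_b)u_bx_{k-2}$, so~\eqref{eq:beta} and induction give
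\begin{equation}\label{eq:cross}
x_k\ge u_b\beta_b^k.
\end{equation}

\begin{prop}\label{prop:upper}
Let $m=\lceil q^{-3}\rceil$ and $Q=[m+1]^2$. There is a constant $\delta>0$ such that, for all sufficiently small $p$,
\[\Pr\big([m]^2\subset[A\cap Q]\big)\ge\exp\bigg(-\frac{2\lambda}q+\frac\delta{\sqrt q}\bigg).\]
\end{prop}

\begin{proof}
Let $G(a,b)$ be the probability that the closure of $([a]\times[b])\cup(A\cap Q)$ contains $[m]^2$. This event does not depend on the sites of $[a]\times[b]$. Let $\delta\in(0,1]$ be a constant to be chosen later. Put $\delta_i:=\delta\sqrt q$ if $1/q<i\le2/q$, and $\delta_i:=0$ otherwise, and define
\[Y(a):=\prod_{i\ge a}\beta_{i-1}e^{\delta_i}.\]
We will show, by downward induction on $a+b$, that
\begin{equation}\label{eq:GY}
G(a,b)\ge Y(a)Y(b)\qquad\text{whenever }2\le a,b\le m+1\text{ and }|a-b|\le2.
\end{equation}

By symmetry we may take $a\le b$. If $a\ge m$ then $G(a,b)=1\ge Y(a)Y(b)$, so let $a<m$. Revealing the right buffer of $[a]\times[b]$, we obtain
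\[G(a,b)\ge u_bG(a+1,b)+(1-u_b)u_bG(a+2,b)+G^*,\]
where $G^*$ is the probability that the event defining $G(a,b)$ occurs and $A$ misses the buffer. We have $Y(a+i)\ge\beta_b^{-i}e^{-\delta_a-\delta_{a+1}}Y(a)$ for $i\in\{1,2\}$. So, by the induction hypothesis and~\eqref{eq:beta},
\begin{equation}\label{eq:Gstar}
G(a,b)\ge e^{-\delta_a-\delta_{a+1}}Y(a)Y(b)+G^*.
\end{equation}
This proves~\eqref{eq:GY} unless $1/q-1<a\le2/q$, which we now assume. Let $j=\lceil q^{-1/2}\rceil$, and consider the following four events:
\begin{enumerate}[label=(\roman*)]
\item $A$ misses $[a+1,a+2]\times[b]$;
\item $[a]\times[b+1,b+j]$ is crossed upwards;
\item $A$ meets $\{a+2\}\times[b+1,b+j]$;
\item $[a+3,a+j]\times[b+j]$ is crossed rightwards.
\end{enumerate}
They depend on disjoint subsets of $[a+j]\times[b+j]$, and when they all occur, $[a]\times[b]$ grows to fill this rectangle. Event (i) has probability $\Omega(1)$, and event (iii) has probability $\Omega(\sqrt q)$. By~\eqref{eq:cross}, each of the other two has probability $\Omega(\beta_a^j)$. We also have $Y(a+j)\ge e^{-2}\beta_{b+j}^{-j}Y(a)$, and the same with $Y(b+j)$ and $Y(b)$. Hence, by the induction hypothesis,
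\[G^*\ge\Omega(\sqrt q)\,\beta_a^{2j}\,G(a+j,b+j)\ge\Omega(\sqrt q)\bigg(\frac{\beta_a}{\beta_{b+j}}\bigg)^{2j}Y(a)Y(b).\]
Since $g'$ is bounded on $[1/2,3]$, we have $(\beta_a/\beta_{b+j})^{2j}=e^{-O(j^2q)}=\Omega(1)$. Thus $G^*\ge c_0\sqrt q\,Y(a)Y(b)$, where $c_0>0$ does not depend on $\delta$. With $\delta=\min\{1,c_0/2\}$, the bound~\eqref{eq:GY} now follows from~\eqref{eq:Gstar}.

Finally, the sites $(1,1)$ and $(2,2)$ fill $[2]^2$, and $\sum_{i\ge1}g(iq)\le\lambda/q$ because $g$ is decreasing. So the probability in the proposition is at least
\[p^2G(2,2)\ge p^2Y(2)^2\ge p^2\exp\bigg(-\frac{2\lambda}q+\frac{2\delta}{\sqrt q}-2\bigg),\]
which is enough when $p$ is small.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $c=\delta/5$, and choose $p$ so that $q=\lambda/\log n-c(\log n)^{-3/2}$. For large $n$ we have $\lambda/q\le\log n+2c\sqrt{\log n}$ and $q^{-1/2}\ge\sqrt{\log n}$. The probability in Proposition~\ref{prop:upper} is therefore at least $n^{-2}\exp(c\sqrt{\log n})$. The grid $[n]^2$ contains $\Omega(n^2/(\log n)^6)$ disjoint translates of $Q$, so with probability tending to $1$, some $m\times m$ square in it becomes infected. Also, with probability at least $1-2n^2e^{-mq}\to1$, the set $A$ meets every horizontal or vertical segment of $m$ sites in $[n]^2$. If both events occur, then the square grows one line at a time until it fills $[n]^2$. Hence $p_c([n]^2,2)\le p\le q$.
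\end{proof}

\section{Open problems}\label{sec:open}

Our argument does not give the constant in the second term, for which we refer to~\cite{HT}. It would be interesting to know whether a more accurate choice of the weight $H$ leads to a short derivation of this constant.

A second question is how far the method extends. Uzzell~\cite{Uzz} proved the analogue of the upper bound in Theorem~\ref{thm:main} in every dimension, and conjectured that it is sharp. For the two-neighbour process on $[n]^d$ the rectangles process is still available, so one may ask whether a potential and a product weight of the kind used here give the matching lower bound.

\end{document}
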